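# A short proof of Johnson's stability theorem for small periodic waves of fractional KdV equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Johnson found the critical power $p^*(\alpha)$ separating spectral stability from instability, under localized perturbations, for small periodic waves of $u_t+(-\Lambda^\alpha u+u^{p+1})_x=0$. We give a short, self-contained proof. The stability index is a single off-diagonal entry of a $2\times2$ Schur complement. An elementary lemma on Hermitian forms then controls the whole spectrum at once. The proof uses no spectral projections, Jordan chains, cubic discriminants or computer algebra, and it works for all real $\alpha,p>0$.

## 1. Introduction

### The theorem

Fix $\alpha,p>0$ and let $\Lambda=\sqrt{-\partial^2}$. Consider
$$u_t+(-\Lambda^\alpha u+u^{p+1})_x=0 .$$
A function $u=P(z)$, with $z=\kappa^{1/\alpha}(x-t)$ and $P$ positive and $2\pi$-periodic, is a traveling wave if
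$$\kappa\Lambda^\alpha P=P^{p+1}-P-b \tag{1}$$
for a constant $b$. For small $b$, let $Q_b$ be the constant solution near $1$. The small periodic waves are the even solutions $P_{a,b}=Q_b+a\cos z+O(a^2)$, with $\kappa$ near $p$, constructed in Lemma 1.

After a rescaling of time, the linearization about $P=P_{a,b}$ is
$$\mathcal M=\partial_z\big(\kappa\Lambda^\alpha+1-(p+1)P^p\big),$$
acting on $L^2(\mathbb R)$ with domain $H^{\alpha+1}(\mathbb R)$. The wave is *spectrally stable* if $\mathcal M$ has no spectrum in the open right half-plane. Put
$$p^*(\alpha)=\frac{2^\alpha(3+\alpha)-4-2\alpha}{2+2^\alpha(\alpha-1)}$$
and
$$\gamma=\frac{(p+1)^2}{4(\alpha+1)}-\frac{p+1}{8}\Big(\frac{p+1}{2^\alpha-1}+p-1\Big)
=\frac{(p+1)\big(2+2^\alpha(\alpha-1)\big)}{8(\alpha+1)(2^\alpha-1)}\,\big(p^*(\alpha)-p\big). \tag{2}$$
Since $2+2^\alpha(\alpha-1)>0$, the number $\gamma$ has the sign of $p^*(\alpha)-p$.

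**Theorem.** *Let $\alpha,p>0$. The following hold for all sufficiently small $(a,b)$ with $a\ne0$.*

1. *If $p<p^*(\alpha)$, the entire spectrum of $\mathcal M$ lies on the imaginary axis.*
2. *If $p>p^*(\alpha)$, the spectrum contains a point $\lambda$ with $\operatorname{Re}\lambda=(p|\gamma|+o(1))a^2>0$, where $o(1)\to0$ as $(a,b)\to0$.*

The difference $p^*(\alpha)-1$ has the sign of $2^{\alpha+1}-\alpha-3$. This convex function equals $-1$ at $\alpha=0$ and $0$ at $\alpha=1$, so $p^*(\alpha)<1$ for $0<\alpha<1$. Thus for $p\ge1$ the waves are stable if $\alpha>1$ and $p<p^*(\alpha)$. They are unstable if $\frac12<\alpha<1$, or if $\alpha>1$ and $p>p^*(\alpha)$. This is the full main theorem of Johnson [J]. As in [J], the borderline case $p=p^*(\alpha)$ is not treated.

### Previous proofs

Haragus and Kapitula [HK] proved the case $\alpha=2$, by arguments close to those of Gallay and Haragus [GH]. Johnson [J] proved the criterion for $\alpha>\frac12$ and for integer and certain rational $p\ge1$.

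Johnson separates three critical Bloch eigenvalues from the others, which he controls by Krein signatures. He then expands a basis of the generalized kernel, the nonlocal operator, and two $3\times3$ matrices. Finally he evaluates the discriminant of a cubic with Mathematica. The discriminant method is also used in [HJ] and in the survey [BHJ].

Later treatments use Kato's perturbation theory to obtain a $3\times3$ matrix, and then decouple a $2\times2$ block by a further conjugation.

- Audiard, Rodrigues and Sun [ARS] treat $\alpha=2$ with a general nonlinearity, and also prove linear decay estimates.
- Maspero and Radakovic [MR] describe the spectrum near the origin, including its figure-eight shape, for a quadratic nonlinearity and general sufficiently smooth dispersion.
- Kaushik and Deconinck [KD] extend that description to waves bifurcating from zero for monomial nonlinearities.

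These three papers give finer information in their settings, but none covers the full range of Johnson's theorem.

### What is new

The criterion is Johnson's. The contribution here is the proof, which simplifies the argument in three places.

1. **There is no three-dimensional problem.** We write the eigenvalue equation as a self-adjoint pencil in the eigenvalue divided by the Bloch parameter. The constant Fourier mode is then nonresonant. One explicit elimination gives a $2\times2$ matrix, valid for every nonzero Bloch parameter.
2. **Only one matrix entry is computed.** Reflection and translation symmetry supply everything else. The index is $\hat W_1^2/(\alpha+1)-\hat W_2$, where $\hat W_n$ are the Fourier coefficients of the linearized potential. We need neither the nonlinear correction to the wave number nor any expansion of eigenfunctions.
3. **One real eigenvalue suffices for stability.** We find it by the intermediate value theorem, and Lemma 4 then excludes all nonreal eigenvalues, of any size. No spectral splitting or analysis of collisions is needed.

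The wider range of $(\alpha,p)$ and the growth rate are by-products.

The individual tools are classical. Lemma 1 is the Crandall–Rabinowitz argument [CR], and Lemma 2 is the standard Bloch decomposition, proved much as in [J]. Rescaling the eigenvalue and exploiting parity also occur in [J, ARS]. For self-adjoint pencils and their finite-dimensional reductions see [KM, KPS], and for Lyapunov–Schmidt and Schur reductions in instability proofs see [NS, BFM]. Lemma 4 is an elementary instance of Pontryagin–Krein index counting.

No result from these papers is assumed. We use only basic Fourier and Sobolev theory, the implicit function theorem, the Fredholm alternative and Rouché's theorem.

**Notation.** Function spaces are on $\mathbb R/2\pi\mathbb Z$ unless stated otherwise. We write $e_n=e^{inz}$, $\langle u,v\rangle=\frac1{2\pi}\int_0^{2\pi}u\bar v\,dz$ and $\hat v_n=\langle v,e_n\rangle$. Constants depend only on $\alpha$ and $p$.

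## 2. The waves and the Bloch decomposition

Write
$$\mathcal M=\kappa\,\partial_z(\Lambda^\alpha-1-W),\qquad W=\frac{(p+1)P^p-1}{\kappa}-1 .$$

**Lemma 1.** *For small $(a,b)$, equation (1) has a locally unique family of solutions $P=Q_b+aw$ such that $w$ is real and even, $\hat w_1=\frac12$, and $(w,\kappa)\in H^{\alpha+2}\times\mathbb R$ is analytic in $(a,b)$ and equals $(\cos z,p)$ at the origin. The potential $W\in H^{\alpha+2}$ is real, even and analytic in $(a,b)$, and*
$$(\Lambda^\alpha-1-W)P'=0,\qquad W=O(a),\qquad \hat W_0,\ \hat W_2=O(a^2). \tag{3}$$
*For $b=0$,*
$$W=(p+1)a\cos z+O(a^2),\qquad \hat W_2=\frac{p+1}{8}\Big(\frac{p+1}{2^\alpha-1}+p-1\Big)a^2+O(a^3). \tag{4}$$

*Proof.* Let $g(u)=u^{p+1}-u$ and $g_j=g^{(j)}(Q_b)$. At $b=0$ we have $g_1=p$, $g_2=p(p+1)$ and $g_3=p(p^2-1)$. After division by $a$, equation (1) becomes
$$\kappa\Lambda^\alpha w=g_1w+\tfrac12g_2aw^2+\tfrac16g_3a^2w^3+\cdots. \tag{5}$$
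If $r\ge\alpha$ and $r>\frac12$, then $H^r$ is an algebra, so (5) is an analytic equation for $w\in H^r$ with values in $H^{r-\alpha}$. At $a=0$ it is solved by $(w,\kappa)=(\cos z,g_1)$. Its linearization at $a=b=0$ is
$$(v,\dot\kappa)\mapsto p(\Lambda^\alpha-1)v+\dot\kappa\cos z .$$
This is an isomorphism from $\{v\in H^r_{\rm even}:\hat v_1=0\}\times\mathbb R$ onto $H^{r-\alpha}_{\rm even}$. The implicit function theorem gives the family, and by uniqueness it does not depend on $r$. The choice $r=\alpha>\frac12$ identifies it with the family in [J]. We use $r=\alpha+2$.

We have $w=\cos z+O(a)$ and $w^2=\frac12+\frac12\cos2z+O(a)$. The first and second Fourier coefficients of (5) therefore give
$$\kappa=g_1+O(a^2),\qquad \hat w_2=\frac{g_2\,a}{8g_1(2^\alpha-1)}+O(a^2).$$
Inserting these in
$$\kappa W=(g_1-\kappa)+g_2aw+\tfrac12g_3a^2w^2+O(a^3)$$
gives (4) and the estimates in (3). The identity in (3) is the $z$-derivative of (1). ∎

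For $|\xi|\le\frac12$ define
$$D_\xi=-i\partial_z+\xi,\qquad L_\xi=|D_\xi|^\alpha-1-W,\qquad A_\xi=D_\xi L_\xi:H^{\alpha+1}\to L^2 .$$

**Lemma 2.** *The number $i\kappa\mu$ is in the spectrum of $\mathcal M$ if and only if $\mu$ is an eigenvalue of $A_\xi$ for some $|\xi|\le\frac12$.*

*Proof.* By Plancherel's theorem, the Bloch transform $u\mapsto\sum_n\hat u(n+\xi)e_n$ identifies $H^r(\mathbb R)$ with $L^2([-\frac12,\frac12];H^r)$. It turns $\mathcal M$ into multiplication by $i\kappa A_\xi$. The operator $A_\xi-\mu:H^{\alpha+1}\to L^2$ is norm-continuous in $\xi$, and is a compact perturbation of the isomorphism $D_\xi|D_\xi|^\alpha+i$.

If $A_\xi-\mu$ is injective for every $\xi$, it is therefore invertible for every $\xi$. The inverse is continuous in $\xi$, hence uniformly bounded, and so $\mathcal M-i\kappa\mu$ has a bounded inverse.

Conversely, suppose $A_{\xi_0}v=\mu v$ with $v\ne0$. By continuity, the functions $\mathbf 1_{|\xi-\xi_0|<\varepsilon}\,v$, once normalized, are transforms of approximate eigenvectors of $\mathcal M$ as $\varepsilon\to0$. ∎

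Since $\overline{A_\xi v}=-A_{-\xi}\bar v$, it remains to decide whether $A_\xi$ has a nonreal eigenvalue for some $\xi\in[0,\frac12]$.

We will use two bounds on symbols. Put $\delta=\alpha(\log\frac32-\frac25)>0$. The inequality $|k|^\alpha-1\ge\alpha\log|k|$ gives
$$\operatorname{Re}\Big(|k|^\alpha-1-\frac\theta k\Big)\ge\delta\qquad\text{for }|k|\ge\tfrac32,\ \ |\theta|\le\tfrac35\alpha, \tag{6}$$
$$k^\alpha-1+\frac{\alpha}{2k}\ge\alpha(1-\log2)\ge\delta\qquad\text{for }k>0. \tag{7}$$
From now on $a$ is small enough that $\|W\|_\infty<\delta$.

## 3. A two-by-two determinant

For $\xi\ne0$, write the eigenvalue as $\mu=s\xi$. Then
$$A_\xi-s\xi=D_\xi T,\qquad T=L_\xi-s\xi D_\xi^{-1}=h-W,$$
where $h$ is the Fourier multiplier $he_n=h_ne_n$ with
$$h_n=|n+\xi|^\alpha-1-\frac{s\xi}{n+\xi}\quad(n\neq0),\qquad h_0=\eta-1-s,\qquad \eta=|\xi|^\alpha .$$
The only term that is not smooth in $\xi$ is $\eta$, so we temporarily treat $\eta$ as an independent parameter. Then $T=h-W:H^{\alpha+1}\to H^1$ is smooth in all parameters, and holomorphic in $s$, for small $(a,b)$ and on the compact set
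$$|\xi|\le\tfrac12,\qquad 0\le\eta\le2^{-\alpha},\qquad |s|\le\tfrac65\alpha,\quad \operatorname{Re}s\ge0 .$$
This set includes $\xi=0$. All estimates in this section are uniform on it.

Let $\Pi$ be the orthogonal projection onto $N=\operatorname{span}(e_1,e_{-1})$, and let $\Pi^\perp=1-\Pi$. We have $|h_0|\ge1-2^{-\alpha}$, and $|h_n|\ge\delta$ for $|n|\ge2$ by (6). Also $h_n\sim|n|^\alpha$ as $|n|\to\infty$. Since $W=O(a)$, a Neumann series shows that
$$T^\perp=\Pi^\perp T:\ N^\perp\cap H^{\alpha+1}\to N^\perp\cap H^1$$
is invertible for small $a$.

Hence for $f\in N$ there is exactly one $v$ with $\Pi v=f$ and $Tv\in N$, namely
$$v=Ef:=f+(T^\perp)^{-1}\Pi^\perp Wf .$$
The Schur complement $S=TE:N\to N$ is
$$S=h|_N+a^2R,\qquad a^2R=-\Pi W\Pi-\Pi W(T^\perp)^{-1}\Pi^\perp W\Pi . \tag{8}$$
The entries of $\Pi W\Pi$ in the basis $e_{\pm1}$ are $\hat W_0$ and $\hat W_2$. So by Lemma 1, $R$ is smooth in all parameters, including at $a=0$, and holomorphic in $s$.

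By construction, $\ker T=E(\ker S)$. In particular, for $\xi\ne0$ and $\eta=|\xi|^\alpha$,
$$s\xi\text{ is an eigenvalue of }A_\xi\iff\det S=0. \tag{9}$$
For real $s$, the operator $T$ is symmetric and $S$ is Hermitian. Since $TEf\in N$, we then have
$$\langle T(Ef+y),Ef+y\rangle=\langle Sf,f\rangle+\langle Ty,y\rangle\qquad(f\in N,\ y\in N^\perp\cap H^{\alpha+1}). \tag{10}$$

Put $\beta=\alpha(\alpha+1)/2$. Taylor's formula gives
$$h_{\pm1}=\pm(\alpha-s)\xi+(\beta+s-\alpha)\xi^2+O(\xi^3). \tag{11}$$
We write matrices in the orthonormal basis $f_\pm=(e_1\pm e_{-1})/\sqrt2$.

**Lemma 3.** *For $\xi\neq0$ and $\eta=|\xi|^\alpha$,*
$$\det S=h_1h_{-1}+a^2\xi^2G,\qquad S_{--}=\tfrac12(h_1+h_{-1})+O(a^2\xi^2),$$
*where $G$ is bounded and $G\to2\beta\gamma$ as $(a,b,\xi,s)\to(0,0,0,\alpha)$.*

*Proof.* We keep $\eta$ independent until the last step.

*Reflection.* The map $z\mapsto-z$ conjugates $T(\xi)$ to $T(-\xi)$ and sends $f_\pm$ to $\pm f_\pm$. So the diagonal entries of $R$ are even in $\xi$, and the off-diagonal entries are odd.

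*Translation.* Let $\xi=0$. Since $P'$ has mean zero, (3) gives $TP'=0$ for every $s$ and $\eta$. As $\Pi P'=-a\sin z$ and $h|_N=0$, it follows that $Rf_-=0$ for $a\ne0$, and by continuity also for $a=0$. Together with the parities, this gives
$$R_{+-},\,R_{-+}=O(\xi),\qquad R_{--}=O(\xi^2). \tag{12}$$

*One entry.* Let $a=b=\xi=\eta=0$ and $s=\alpha$. At this point $T^\perp=h$, and $W/a$ takes the value $\frac{p+1}2(e_1+e_{-1})$. So the last term of (8) couples $e_{-1}$ to $e_1$ only through $e_0$, where $h_0=-(\alpha+1)$. By (4) and (2),
$$\langle Re_{-1},e_1\rangle=\langle Re_1,e_{-1}\rangle=\lim_{a\to0}\frac1{a^2}\Big(\frac{\hat W_1^2}{\alpha+1}-\hat W_2\Big)=\gamma .$$
Hence $R_{++}=R_{++}-R_{--}=2\gamma$ at this point.

*The determinant.* With $m=\frac12(h_1+h_{-1})$ and $d=\frac12(h_1-h_{-1})$,
$$S=\begin{pmatrix}m&d\\ d&m\end{pmatrix}+a^2R .$$
This gives the formula for $S_{--}$. It also gives the formula for $\det S$, with
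$$G=\frac m{\xi^2}(R_{++}+R_{--})-\frac d\xi\cdot\frac{R_{+-}+R_{-+}}{\xi}+a^2\,\frac{\det R}{\xi^2}.$$
Every quotient here is bounded, by (11) and (12). Now set $\eta=|\xi|^\alpha$. In the stated limit, $m/\xi^2\to\beta$, $d/\xi\to0$, $R_{++}\to2\gamma$ and $R_{--}\to0$. Thus $G\to2\beta\gamma$. ∎

From now on $\eta=|\xi|^\alpha$.

## 4. Instability when $\gamma<0$

Take
$$\xi=\tau|a|,\qquad \tau=\sqrt{|\gamma|/\beta},\qquad s=\alpha+|a|\zeta .$$
By (11) and Lemma 3, as $(a,b)\to0$,
$$\frac{\det S}{a^2\xi^2}\longrightarrow(\beta\tau-\zeta)(\beta\tau+\zeta)+2\beta\gamma=-\zeta^2-\beta|\gamma|,$$
uniformly for $\zeta$ in bounded subsets of $\mathbb C$. The left side is holomorphic in $\zeta$. By Rouché's theorem it has a zero $\zeta=-i\sqrt{\beta|\gamma|}+o(1)$.

By (9) and Lemma 2, the corresponding $\lambda=i\kappa s\xi$ is in the spectrum of $\mathcal M$, and
$$\operatorname{Re}\lambda=-\kappa\tau a^2\operatorname{Im}\zeta=(p|\gamma|+o(1))a^2 .$$
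This proves part 2 of the Theorem. ∎

## 5. Stability when $\gamma>0$

Fix $\xi\in[0,\frac12]$. Let $Y=H^{\alpha+1}$ if $\xi>0$, and let $Y$ be the mean-zero subspace of $H^{\alpha+1}$ if $\xi=0$. For real $\theta$, define Hermitian forms on $Y$ by
$$[v,y]=\langle D_\xi^{-1}v,y\rangle,\qquad q_\theta(v,y)=\langle L_\xi v,y\rangle-\theta[v,y].$$
Call $\theta$ *good* if $q_\theta$ is positive definite on some subspace of codimension one in $Y$.

**Lemma 4.** *Suppose $A_\xi$ has an eigenvector $\phi\in Y$ whose eigenvalue $\nu$ is real and lies between two good numbers. Then every eigenvalue of $A_\xi$ is real.*

*Proof.* Suppose $A_\xi v=\mu v$ with $v\neq0$ and $\mu\notin\mathbb R$. Then $v\in Y$, because for $\xi=0$ the equation shows that $v$ is a derivative. Pairing the two eigenvalue equations with $D_\xi^{-1}y$ gives
$$\langle L_\xi v,y\rangle=\mu[v,y],\qquad\langle L_\xi\phi,y\rangle=\nu[\phi,y]\qquad(y\in Y).$$
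The forms are Hermitian, so $(\mu-\bar\mu)[v,v]=0$ and $(\mu-\nu)[v,\phi]=0$. Hence $[v,v]=[v,\phi]=0$. For $y=c_1v+c_2\phi$ it follows that
$$q_\theta(y,y)=|c_2|^2(\nu-\theta)[\phi,\phi].$$
For one of the two good numbers $\theta$, this is nonpositive on the whole two-dimensional space $\operatorname{span}(v,\phi)$. But that space meets every subspace of codimension one nontrivially, a contradiction. ∎

We now verify the hypothesis of Lemma 4, with a smallness condition on $(a,b)$ that is independent of $\xi$.

**The number $-\alpha/2$ is always good.** Every frequency $k=n+\xi$ occurring in $Y$ with $n\ne-1$ satisfies $k>0$ or $k\le-\frac32$. By (6) and (7),
$$q_{-\alpha/2}(v,v)\ge(\delta-\|W\|_\infty)\|v\|_{L^2}^2\qquad\text{for }v\in Y\text{ with }\hat v_{-1}=0 .$$

**The case $\xi=0$.** The reflection $z\mapsto-z$ shows that $\alpha/2$ is good as well. By (3), Lemma 4 applies with $\phi=P'$ and $\nu=0$.

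**The case $0<\xi\le\frac12$.** We examine $S=S(s)$ at $s=0$ and at $s=\alpha$. Below, $c>0$ is a constant independent of $\xi$.

At $s=0$,
$$h_1h_{-1}=\big((1+\xi)^\alpha-1\big)\big((1-\xi)^\alpha-1\big)\le-c\xi^2 .$$
Since $G$ is bounded, Lemma 3 gives $\det S(0)<0$ for small $a$.

At $s=\alpha$, the uniform convexity of $k^{\alpha+1}$ on $[\frac12,\frac32]$ gives
$$h_{\pm1}=\frac{(1\pm\xi)^{\alpha+1}-1\mp(\alpha+1)\xi}{1\pm\xi}\ge c\xi^2 .$$
By Lemma 3, $S_{--}(\alpha)>0$ for small $a$, and
$$\det S(\alpha)\ge\xi^2(c^2\xi^2+a^2G).$$
Because $\gamma>0$, there is $\xi_0>0$ such that $G>0$ whenever $|a|,|b|,\xi\le\xi_0$. For $\xi\ge\xi_0$, we have $c^2\xi^2>a^2|G|$ once $a$ is small. So $\det S(\alpha)>0$ for all $\xi\in(0,\frac12]$, and $S(\alpha)$ is positive definite.

It follows that $\alpha\xi$ is good. Indeed, $q_{\alpha\xi}$ is the form of $T$ at $s=\alpha$. By (10) and (6), it is positive definite on
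$$\{Ef+y:\ f\in N,\ y\in Y,\ \hat y_{-1}=\hat y_0=\hat y_1=0\}.$$
This subspace has codimension one, since $Y=E(N)\oplus(N^\perp\cap Y)$.

Finally, $\det S(s)$ is real and continuous on $[0,\alpha]$ and changes sign, so it vanishes at some $s_0\in(0,\alpha)$. By (9), $s_0\xi$ is a real eigenvalue of $A_\xi$. It lies between the good numbers $-\alpha/2$ and $\alpha\xi$, so Lemma 4 applies.

Thus all eigenvalues of every $A_\xi$ are real. By Lemma 2, the spectrum of $\mathcal M$ lies on the imaginary axis. This proves part 1 and completes the proof of the Theorem. ∎

## References

[ARS] C. Audiard, L. M. Rodrigues, C. Sun, *Linear asymptotic stability of small-amplitude periodic waves of the generalized Korteweg–de Vries equations*, Proc. Amer. Math. Soc. 152 (2024); arXiv:2306.00376.

[BFM] R. Bianchini, L. Franzoi, A. Maspero, *Nonlinear instability of internal waves in the two-dimensional Boussinesq equations*, arXiv:2612.05988 (2026).

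[BHJ] J. C. Bronski, V. M. Hur, M. A. Johnson, *Modulational instability in equations of KdV type*, in New Approaches to Nonlinear Waves, Lecture Notes in Physics, Springer, 2016; arXiv:1501.02788.

[CR] M. G. Crandall, P. H. Rabinowitz, *Bifurcation from simple eigenvalues*, J. Funct. Anal. 8 (1971).

[GH] T. Gallay, M. Haragus, *Stability of small periodic waves for the nonlinear Schrödinger equation*, J. Differential Equations 234 (2007); arXiv:math/0609026.

[HJ] V. M. Hur, M. A. Johnson, *Modulational instability in the Whitham equation for water waves*, Stud. Appl. Math. 134 (2015); arXiv:1312.1579.

[HK] M. Haragus, T. Kapitula, *On the spectra of periodic waves for infinite-dimensional Hamiltonian systems*, Physica D 237 (2008).

[J] M. A. Johnson, *Stability of small periodic waves in fractional KdV-type equations*, SIAM J. Math. Anal. 45 (2013); arXiv:1210.2326.

[KD] B. Kaushik, B. Deconinck, *The Benjamin–Feir instability in KdV-like equations with general dispersion and monomial nonlinearity*, arXiv:2603.22836 (2026).

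[KM] R. Kollár, P. D. Miller, *Graphical Krein signature theory and Evans–Krein functions*, SIAM Review 56 (2014); arXiv:1209.3185.

[KPS] T. Kapitula, R. Parker, B. Sandstede, *A reformulated Krein matrix for star-even polynomial operators with applications*, arXiv:1909.06411.

[MR] A. Maspero, A. M. Radakovic, *Full description of Benjamin–Feir instability for generalized Korteweg–de Vries equations*, SIAM J. Math. Anal. 57 (2025); arXiv:2404.06172.

[NS] H. Q. Nguyen, W. A. Strauss, *Proof of modulational instability of Stokes waves in deep water*, Comm. Pure Appl. Math. 76 (2023).
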